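# Posterior contraction under scale-mixed inverse Wishart priors with many responses or random degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scale mixtures of inverse Wishart (IW) distributions are common default priors for the error covariance matrix in a regression with $q$ responses and $n$ samples. Sarkar, Khare and Ghosh proved that the posterior contracts at rate $\sqrt{q/n}$ in spectral norm when $q=o(n)$, the true covariance matrix is well conditioned, and the degrees of freedom $\nu$ are fixed. We address each of these restrictions. For diagonal mixtures we prove a finite-sample bound that holds for every $q$, every covariance matrix and every design. When the variances are comparable and the mixing densities have exponential tails, we obtain the exact rate. It is the effective-rank rate of the sample covariance matrix, however large $q$ is. We also answer the question of priors on $\nu$ with unbounded support. For the Huang–Wand and log-normal mixtures, the posterior is consistent throughout the range $q=o(n)$ if and only if the prior on $\nu$ is sub-Gaussian. For the Huang–Wand mixture with an exponential or polynomial tail on $\nu$, the consistency threshold is exactly $q=o(\sqrt n)$.

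## 1. Introduction

The IW prior is convenient for a covariance matrix $\Sigma$, but it is hard to make non-informative. A standard remedy is to randomize its scale matrix. A diagonal scale gives the diagonal scale-mixed IW (DSIW) family. This family includes the gamma mixture of Huang and Wand (2013), the log-normal and truncated normal mixtures of O'Malley and Zaslavsky (2008), and the uniform mixture of Gelman and Hill (2007). These are abbreviated IG-, LN-, TN- and U-DSIW. A Wishart scale gives the matrix-$F$ prior of Mulder and Pericchi (2018).

For a fixed scale matrix, Gao and Zhou (2016) and Lee and Lee (2018) obtained the rate $\sqrt{q/n}$. The latter showed that it is minimax over well-conditioned matrices. Sarkar, Khare and Ghosh (2023), henceforth SKG, proved this rate for DSIW and matrix-$F$ priors in multi-response regression. They require $q=o(n)$, and they require both the true covariance matrix $\Sigma_0$ and the design to be well conditioned. Sarkar, Khare, Ghosh and Wand (2023) added a normal approximation when $q^5=o(n)$.

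For $q>n$, Lee et al. (2024) analyse the leading eigenvalues and eigenvectors of a spiked matrix under an IW prior with fixed scale. Other results use procedures designed for spiked or factor models (Chattopadhyay, Zhang and Dunson, 2024; Kim et al., 2025; Kim and Lee, 2026). We know of no contraction rate for DSIW priors outside the regime of SKG.

Our first result (Theorem 4.1) bounds the DSIW posterior error with no restriction on $q$, $\Sigma_0$ or the design. It contains the DSIW theorem of SKG. Let $r=\operatorname{tr}\Sigma_0/\|\Sigma_0\|$ be the effective rank. For responses with comparable variances, Theorem 4.2 gives the rate

$$\rho_n=\|\Sigma_0\|\left(\sqrt{r/n}+r/n\right),$$

which is the error of the sample covariance matrix (Koltchinskii and Lounici, 2017). For the IG-, TN- and U-DSIW priors this holds for all $q$, with a matching lower bound. Consistency in relative error therefore holds exactly when $r=o(n)$, although these priors impose no low-dimensional structure. Theorem 4.3 shows that the rate $\rho_n$ fails without conditions of this kind. Theorem 4.4 removes the eigenvalue conditions for the matrix-$F$ prior.

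Our second group of results concerns a prior on $\nu$, as proposed by Daniels and Kass (1999) and Bouriga and Féron (2013). SKG leave the case of unbounded support open. Theorem 5.1 determines, for each of the four named DSIW priors, exactly which priors on $\nu$ preserve the rate $\sqrt{q/n}$. Theorem 5.2 gives the worst-case rates of the IG-DSIW posterior for heavier tails.

Sections 2 and 3 describe the model and the priors. Section 4 treats fixed $\nu$ and Section 5 treats random $\nu$. All proofs are in Section 6, and Section 7 concludes.

*Notation.* We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm, $|A|$ for a determinant and $\preceq$ for the Loewner order. The letters $c,C$ denote positive constants that may change between occurrences. We write $a_n\asymp b_n$ if $cb_n\le a_n\le Cb_n$ for large $n$, and set $1/0=\infty$.

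## 2. Preliminaries and model formulation

The working model is $Y=XB+E$. Here $Y$ is $n\times q$, the design $X$ is a fixed $n\times p$ matrix, and the rows of $E$ are independent $N_q(0,\Sigma)$ vectors.

The data are generated as $Y=XB_0+E$, where the rows $\epsilon_1,\dots,\epsilon_n$ of $E$ are i.i.d. with mean zero and covariance matrix $\Sigma_0\ne0$. They need not be Gaussian, and $\Sigma_0$ may be singular. All these objects may depend on $n$.

Let $\mathbb P$ and $\mathbb E$ refer to the joint law in which $Y$ comes from the true model and the parameters are then drawn from the posterior $\Pi(\cdot\mid Y)$. Thus $\mathbb P(\|\Sigma-\Sigma_0\|>x)$ is the expected posterior mass outside a ball. For a random matrix or scalar $Z$, put $\|Z\|_{L_t}=(\mathbb E\|Z\|^t)^{1/t}$.

**Definition 2.1.** The posterior is *consistent* if $\|\Sigma-\Sigma_0\|\to0$ in $\mathbb P$-probability. Its *risk* is $\|\Sigma-\Sigma_0\|_{L_2}$.

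By Jensen's inequality, the risk also bounds the error of the posterior mean.

## 3. Prior and posterior distributions

Given $\Sigma$, the rows of $B$ are a priori independent $N_q(0,\lambda^{-1}\Sigma)$ vectors, where $\lambda>0$. Throughout, $\nu>0$ and $m=\nu+q-1$.

### 3.1. The DSIW and matrix-$F$ priors

The DSIW prior is

$$\Sigma\mid\Delta\sim IW(m,c_\nu\Delta),\qquad \Delta=\operatorname{diag}(\delta_1,\dots,\delta_q),$$

where the $\delta_i$ are independent with probability densities $\pi_i$. When $\nu$ is fixed, we absorb $c_\nu$ into the $\pi_i$ and take $c_\nu=1$.

The matrix-$F$ prior is $\Sigma\mid\Delta\sim IW(m,\Delta)$ with $\Delta\sim W(\nu^*,\Psi)$, where $\nu^*>q-1$ and $\Psi$ is positive definite.

### 3.2. Posterior distributions

Put $Q=(I_n+\lambda^{-1}XX^T)^{-1}$, $S=Y^TQY$ and $\hat S=S/n$. Integrating out $B$ leaves the likelihood $|\Sigma|^{-n/2}\exp\{-\operatorname{tr}(\Sigma^{-1}S)/2\}$. Hence, as in SKG,

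$$\Sigma\mid\Delta,Y\sim IW(n+m,S+c_\nu\Delta),\quad\text{with mean}\quad A=\frac{S+c_\nu\Delta}{n+\nu-2}.\tag{3.1}$$

For the DSIW prior with $c_\nu=1$, the posterior density of $\Delta$ is proportional to $L(\Delta)\prod_i\pi_i(\delta_i)$, where

$$L(\Delta)=\frac{|\Delta|^{m/2}}{|S+\Delta|^{(n+m)/2}}\propto|\Delta|^{-n/2}|F|^{-(n+m)/2},\qquad F=Q^{-1}+Y\Delta^{-1}Y^T.\tag{3.2}$$

The second form follows from $|S+\Delta|=|\Delta||Q||F|$.

The posterior is proper whenever $S$ is nonsingular, and also for Lebesgue-almost every $Y$. For any remaining data we set $\Delta=kI$ in (3.1), with $k$ from Assumption 2 below.

The regression enters our bounds through

$$d=\operatorname{tr}(I-Q)\le p,\qquad R=n^{-1}B_0^TX^TQXB_0,\qquad \beta_n=\frac dn\|\Sigma_0\|+\|R\|.$$

These describe the bias of $\hat S$, because $\mathbb E\hat S=(1-d/n)\Sigma_0+R$. They vanish if $X=0$. Finally, put

$$\sigma_i^2=(\Sigma_0+R)_{ii},\qquad\sigma^2=\max_i\sigma_i^2,\qquad\tau=\sum_i\sigma_i^2 .$$

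## 4. Posterior contraction rates for $\Sigma$

In this section $\nu$ is fixed. In asymptotic statements, the constants in the assumptions do not depend on $n$.

**Assumption 1.** For all $v\in\mathbb R^q$, $\|v^T\epsilon_1\|_{\psi_2}\le\kappa\,(v^T\Sigma_0v)^{1/2}$.

**Assumption 2.** There are $k>0$ and $b\ge0$ such that $\pi_i(2x)\le e^{-bx}\pi_i(x)$ for all $x>k$ and all $i$.

Assumption 1 is the moment condition of SKG. With $b=0$, Assumption 2 is weaker than their condition that each $\pi_i$ decreases beyond $k$. The IG-, TN- and U-DSIW priors satisfy it with $b>0$, and the LN-DSIW prior with $b=0$.

**Theorem 4.1 (Finite-sample bound for the DSIW prior).** *Suppose Assumptions 1 and 2 hold. Define*

$$T=\tau+\frac{qk}n+q\min\Big(\frac\tau n,\frac1b\Big),\qquad
\varepsilon_n=\sqrt{\frac{\|\Sigma_0\|T}n}+\frac{T+k+q\min(\sigma^2,1/b)}n+\beta_n .$$

*There is a constant $C$, depending only on $\nu$ and $\kappa$, such that for $1\le t\le n/24$,*

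$$\|\Sigma-\Sigma_0\|_{L_t}\le C\big(\varepsilon_n+\|\Sigma_0\|\sqrt{t/n}\big).$$

*Remark.* We have $n\|R\|\le\|B_0\|^2/(\lambda^{-1}+\|X^TX\|^{-1})$. Assumptions 1–6 of SKG therefore imply $\beta_n=O(\sqrt{q/n})$ and $T=O(q)$. Markov's inequality with $t=q$ then gives

$$\mathbb P\big(\|\Sigma-\Sigma_0\|>M\sqrt{q/n}\big)\le e^{-q},$$

which is their DSIW theorem with an exponential tail bound. The rate can also be faster than theirs. For example, if $X=0$, $q\le n$ and $\operatorname{tr}\Sigma_0$ is bounded, the risk is $O(n^{-1/2}+q/n)$.

We next consider responses with comparable variances and arbitrary correlations.

**Assumption 3.** For some $k_\sigma>0$ and all $i$, $k_\sigma\le(\Sigma_0)_{ii}\le\sigma_i^2\le1/k_\sigma$. Also $d\le n/2$ and $\beta_n=O(\rho_n)$.

**Theorem 4.2 (Effective-rank rate for the DSIW prior).** *Suppose Assumptions 1–3 hold.*

*(a) If $b>0$ or $q=O(n)$, then $\|\Sigma-\Sigma_0\|_{L_2}\asymp\rho_n$. Moreover, $\mathbb P(\|\Sigma-\Sigma_0\|>c\rho_n)\ge c$ for large $n$.*

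*(b) Suppose instead that $2\pi_i(2x)\le\pi_i(x)$ for $x>k$, the errors are Gaussian, $\Sigma_0\succeq k_\sigma I$, $\max_i\|XB_0e_i\|^2=O(n)$ and $\log q=o(n)$. Then $\|\Sigma-\Sigma_0\|=O_{\mathbb P}(\rho_n)$.*

Part (b) covers log-normal and polynomially decaying mixing densities. In a factor model with $\|\Sigma_0\|\asymp q$, both parts give relative error $n^{-1/2}$, even for $q$ far larger than $n$. The inconsistency results of SKG concern well-conditioned matrices, for which $r\asymp q$.

One might hope for the rate $\rho_n$ under Assumptions 1 and 2 alone. This is false, and the additional terms in Theorem 4.1 do occur.

**Theorem 4.3 (Failure of the effective-rank rate).** *Let $X=0$, let the errors be Gaussian, and let all $\pi_i$ equal a fixed density $\pi$.*

*(a) Let $\pi$ be a gamma density, $q\to\infty$, $q\le n/2$ and $\Sigma_0=\operatorname{diag}(1,1/q,\dots,1/q)$. Then the risk is at least $cq/n$, while $\rho_n\asymp n^{-1/2}$.*

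*(b) Let $\pi$ be log-normal, and let $q$ be a multiple of 4 with $q/n\to\infty$ and $q=O(n^2)$. Let $\Sigma_0$ be block diagonal, with blocks $I_{q/4}$ and the all-ones matrix. Then the risk is of exact order $\rho_n\sqrt{q/n}$.*

Thus the lower eigenvalue bound in Theorem 4.2(b) cannot be dropped.

For the matrix-$F$ prior we obtain a bound in the affine-invariant norm.

**Theorem 4.4 (Contraction rate for the matrix-$F$ prior).** *Suppose Assumption 1 holds, $q\to\infty$ and $q=o(n)$. Let $\Sigma_0$ and $\Psi$ be any sequences of positive definite matrices. If $\nu^*+d=O(\sqrt{nq})$ and $\|\Sigma_0^{-1/2}R\Sigma_0^{-1/2}\|=O(\sqrt{q/n})$, then for some $M$,*

$$\mathbb P\big(\|\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}-I\|>M\sqrt{q/n}\big)\to0 .$$

This also relaxes the condition $\nu^*=O(q)$ of SKG.

## 5. Consistency and inconsistency when $\nu$ is random

Now let $\nu$ have a fixed prior distribution $H$ on $(0,\infty)$, independent of $\Delta$. Let all $\pi_i$ equal a fixed density $\pi$ satisfying Assumption 2. We work in the following regime, which contains that of SKG.

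**Assumption 4.** Assumption 1 holds, $q\to\infty$, $q=o(n)$ and $\beta_n=O(\sqrt{q/n})$. For some $k_\sigma>0$, $k_\sigma I\preceq\Sigma_0\preceq k_\sigma^{-1}I$.

Call $\pi$ *regular* if it is positive on $(0,\infty)$ and, for some $K\ge1$,

$$\pi(y)\ge K^{-1}e^{-Kx}\pi(x)\qquad\text{whenever }0<x\le y\le2x.\tag{5.1}$$

The behaviour of the posterior depends on whether the scale $c_\nu\Delta$ can easily grow with $\nu$.

- **Type I.** The density $\pi$ is regular, and either $c_\nu=\nu$, or $c_\nu=1$ and $\log\pi(x)=o(x)$ as $x\to\infty$. This includes IG-DSIW, after absorbing the factor 2 in $c_\nu=2\nu$, and LN-DSIW.
- **Type II.** We have $c_\nu=1$, and $\pi$ either has bounded support or is regular with $b>0$. This includes U-DSIW and TN-DSIW.

**Theorem 5.1 (Priors on $\nu$ that preserve the rate).** *For a prior of Type I, the following are equivalent.*

1. *For every sequence of true models satisfying Assumption 4, there is $M$ such that $\mathbb P(\|\Sigma-\Sigma_0\|>M\sqrt{q/n})\to0$.*
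2. *The posterior is consistent for every such sequence.*
3. *$\int e^{a\nu^2}H(d\nu)<\infty$ for some $a>0$.*

*For a prior of Type II, statement 1 holds for every $H$.*

To quantify the loss from heavier tails, write $\bar H(x)=H([x,\infty))$. Suppose that for some $\alpha\in[0,2)$,

$$\log\{\bar H(x)/\bar H(2x)\}\asymp x^\alpha\qquad(x\to\infty).\tag{5.2}$$

Gamma and geometric priors have $\alpha=1$. Pareto and half-Cauchy priors have $\alpha=0$. Define

$$\xi=\min(n,q^{2/\alpha}),\qquad \eta_n=\min(\xi,q\sqrt\xi)/n,$$

so that $\xi=n$ when $\alpha=0$.

**Theorem 5.2 (Worst-case rates for heavier tails).** *Consider a Type I prior with $c_\nu=\nu$, and suppose (5.2) holds.*

*(a) Under Assumption 4, there is $M$ such that $\mathbb P\{\|\Sigma-\Sigma_0\|>M(\sqrt{q/n}+\eta_n)\}\to0$.*

*(b) Let $q\to\infty$, $q=o(n)$ and $\eta_n\ge\sqrt{q/n}$. If $\alpha=0$, suppose also that $\log n=O(q)$. Then there is a sequence of Gaussian models satisfying Assumption 4 for which $\mathbb P(\|\Sigma-\Sigma_0\|>c\eta_n)\to1$.*

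*In particular, for a given sequence $q\to\infty$ with $q=o(n)$, the posterior is consistent under every model satisfying Assumption 4 if and only if $q=o(n^{\max(1,\alpha)/2})$.*

The matrices in (b) have a single nonzero correlation. The marginal likelihood favours large $\nu$, and this shrinks that correlation towards zero. Hoffmann, Rousseau and Schmidt-Hieber (2015) study a related conflict between adaptation and supremum-type losses in nonparametric models.

## 6. Proofs of the theorems from Sections 4 and 5

We use two known bounds. Under Assumption 1, for $1\le t\le2n$ and any fixed matrix $M$ with $n$ columns,

$$\|n^{-1}E^TE-\Sigma_0\|_{L_t}\le C\Big(\sqrt{\|\Sigma_0\|\operatorname{tr}\Sigma_0/n}+\operatorname{tr}\Sigma_0/n+\|\Sigma_0\|\sqrt{t/n}\Big),\tag{6.1}$$

$$\|ME\|_{L_t}\le C\Big(\|M\|_F\|\Sigma_0\|^{1/2}+\|M\|(\operatorname{tr}\Sigma_0+t\|\Sigma_0\|)^{1/2}\Big),\tag{6.2}$$

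where $C$ depends only on $\kappa$. The first is the moment form of Theorem 9 of Koltchinskii and Lounici (2017). The second is the sub-Gaussian Chevet inequality (Vershynin, 2018, Sections 8.5–8.7). It applies because independence of the rows gives $\|\operatorname{tr}(W^TE)\|_{\psi_2}\le C\|W\Sigma_0^{1/2}\|_F$ for every $W$.

We begin with three lemmas.

**Lemma 6.1.** *Under Assumption 1, for $1\le t\le n$, we have $\|\hat S_{ii}\|_{L_t}\le C\sigma_i^2$ and*

$$\|\hat S-\Sigma_0\|_{L_t}\le C\Big(\sqrt{\|\Sigma_0\|\tau/n}+\tau/n+\beta_n+\|\Sigma_0\|\sqrt{t/n}\Big).$$

*Proof.* The first claim follows from $S_{ii}\le2\|Ee_i\|^2+2nR_{ii}$ and (6.1) in dimension one. For the second, put $M=B_0^TX^TQ$, so that $MM^T\preceq nR$ and

$$S=E^TE-E^T(I-Q)E+ME+(ME)^T+nR .$$

Apply (6.1) to the first term. By (6.2) with exponent $2t$, the second term has $L_t$ norm at most $C\{(d+t)\|\Sigma_0\|+\tau\}$. Again by (6.2),

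$$\|ME\|_{L_t}\le C\big\{\sqrt{n\tau\|\Sigma_0\|}+n\|R\|+\tau+t\|\Sigma_0\|\big\}.\qquad\square$$

**Lemma 6.2.** *Let $N\ge24$ and $\Sigma\sim IW(N+q-1,(N-2)A)$, with $A$ fixed. For $1\le t\le N/8$,*

$$\|\Sigma-A\|_{L_t}\le C\Big(\sqrt{\|A\|\operatorname{tr}A/N}+\operatorname{tr}A/N+\|A\|\sqrt{t/N}\Big),\tag{6.3}$$

*where $C$ is absolute. For every fixed matrix $M$,*

$$\mathbb E\|\Sigma-M\|^2\ge\|A\|\operatorname{tr}A/N.\tag{6.4}$$

*Proof.* We use the two representations of the matrix-$t$ law (Dickey, 1967; Dawid, 1981). Let $l=\lceil N\rceil$. Given $\Sigma$, let $Z$ have $l$ independent $N_q(0,\Sigma)$ rows. Its marginal density is proportional to

$$|(N-2)I_l+ZA^{-1}Z^T|^{-(N+q+l-1)/2}.$$

This is also the density of $U^{1/2}G$, where $U\sim IW(N+l-1,(N-2)I_l)$ and $G$ independently has i.i.d. $N_q(0,A)$ rows $g_j$.

Let $u_j$ be the eigenvalues of $U$. Since $\Sigma=\mathbb E(Z^TZ/l\mid\Sigma)$, Jensen's inequality and rotation invariance give

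$$\|\Sigma-A\|_{L_t}\le\Big\|\frac1l\sum_ju_j(g_jg_j^T-A)\Big\|_{L_t}+\|A\|\,\Big\|\frac{\operatorname{tr}U}l-1\Big\|_{L_t}.\tag{6.5}$$

For fixed weights, the first norm is convex in $(u_j)$, so its maximum over the cube $[0,\|U\|]^l$ is attained at a vertex. Deleting independent centred summands cannot increase an $L_t$ norm. By (6.1), the first term is therefore at most $\|U\|_{L_t}$ times the right side of (6.3).

For each unit vector $v$, we have $v^TUv\sim(N-2)/\chi^2_N$. The inequality $\Gamma(x+s)\ge x^s\Gamma(x)$ for $s\ge1$ gives $\|1/\chi^2_N\|_{L_{N/4}}\le2/N$. A $1/4$-net of the sphere with at most $9^l$ points then yields $\|U\|_{L_{N/4}}\le4\cdot9^{4l/N}\le C$. The last norm in (6.5) is at most

$$\|U_{11}-1\|_{L_t}\le\|N-2-\chi_N^2\|_{L_{2t}}\|1/\chi^2_N\|_{L_{2t}}\le C\sqrt{t/N}.$$

This proves (6.3).

For (6.4), rotate so that $A_{11}=\|A\|$. Bound $\mathbb E\|\Sigma-M\|^2$ below by $\sum_j\operatorname{Var}\Sigma_{1j}$, and use the standard formula

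$$\operatorname{Var}\Sigma_{ij}=\frac{NA_{ij}^2+(N-2)A_{ii}A_{jj}}{(N-1)(N-4)}.\tag{6.6}$$

$\square$

As in SKG, we isolate one scale through a Schur complement. Write

$$|S+\Delta|=(s_i+\delta_i)\,|S_{-i}+\Delta_{-i}|,$$

where the subscript $-i$ deletes row and column $i$. Then $0\le s_i\le S_{ii}$, and $s_i$ does not depend on $\delta_i$.

**Lemma 6.3.** *Let $c_\nu=1$ and suppose Assumption 2 holds. The following hold for every $\nu>0$ and every $Y$.*

*(a) For $1\le u\le n/24$,*
$$\mathbb E(\delta_i^u\mid\Delta_{-i},Y)^{1/u}\le4k+48(m+u)s_i/n.$$

*(b) For every set $J$ of $j$ indices,*

$$\mathbb E\Big[\exp\Big\{\frac b2\sum_{i\in J}\delta_i1_{\{\delta_i>2k\}}\Big\}\,\Big|\,Y\Big]\le3^j\,2^{\min\{jm,\;n(n+m)\}/2}.$$

*Proof.* Both claims are trivial when $\Delta=kI$, so assume the posterior is proper.

(a) Write $s=s_i$. The conditional density is $g(x)\propto x^{m/2}(s+x)^{-(n+m)/2}\pi_i(x)$, which has a finite $u$th moment. For $x>2k$ and $z=x/(s+x)$,

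$$g(x)\le(2-z)^{m/2}(1-z/2)^{n/2}g(x/2)\le\exp\Big\{\frac{2ms-nx}{4(s+x)}\Big\}g(x/2).$$

The exponent is at most $-3u$ when $x>x_1=\max\{2k,24(m+u)s/n\}$. Hence

$$\int_{x_1}^\infty x^ug(x)\,dx\le e^{-3u}2^{u+1}\int_0^\infty x^ug(x)\,dx\le\frac12\int_0^\infty x^ug(x)\,dx .$$

The $u$th moment is therefore at most $2x_1^u$.

(b) Form $\Delta'$ by halving each $\delta_i>2k$ with $i\in J$. The first form of (3.2) gives $L(\Delta)\le2^{jm/2}L(\Delta')$. The second gives $L(\Delta)\le2^{n(n+m)/2}L(\Delta')$, because the $n\times n$ matrix $F$ at most doubles. For every $f\ge0$, Assumption 2 gives

$$\int_0^{2k}f(x)\pi_i(x)\,dx+\int_{2k}^\infty f(x/2)e^{bx/2}\pi_i(x)\,dx\le3\int_0^\infty f(x)\pi_i(x)\,dx .$$

Apply this in each coordinate of $J$. $\square$

### 6.1. Proof of Theorem 4.1

Lemmas 6.1 and 6.3(a) give

$$\|\delta_i\|_{L_u}\le4k+C(q+u)\sigma_i^2\qquad(1\le u\le n/24).\tag{6.7}$$

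If $W\ge0$ and $\mathbb Ee^W\le e^a$, then $\|W\|_{L_t}\le a+t$. So (6.7) and Lemma 6.3(b) yield

$$\|\operatorname{tr}\Delta\|_{L_t}\le4qk+C(n+q)\min(\tau,n/b)\le CnT.$$

It follows that $\|\operatorname{tr}A\|_{L_t}\le CT$.

To bound $\|\Delta\|$, take $u=\max\{t,\min(q,n/24)\}$ and let $a_i$ be the right side of (6.7). The weighted arithmetic–geometric mean inequality gives

$$\|\Delta\|_{L_t}\le\Big(\sum_ia_i^u\Big)^{1/u}\le\max_ia_i+\frac1u\sum_ia_i\le2\max_ia_i+\frac{24}n\sum_ia_i .$$

This is at most $C\{k+qk/n+(q+t)(\sigma^2+\tau/n)\}$. Summing Lemma 6.3(b) over singletons also gives $\|\Delta\|_{L_t}\le2k+C(q+t)/b$. Taking the smaller bound,

$$\|\Delta\|_{L_t}\le C\{k+T+q\min(\sigma^2,1/b)+t\sigma^2\}.$$

Now $\sigma^2\le\|\Sigma_0\|+\|R\|$, and

$$(n+\nu-2)(A-\Sigma_0)=n(\hat S-\Sigma_0)+\Delta-(\nu-2)\Sigma_0 .$$

Lemma 6.1 therefore gives $\|A-\Sigma_0\|_{L_t}\le C(\varepsilon_n+\|\Sigma_0\|\sqrt{t/n})$.

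Finally, apply (6.3) conditionally, with $N=n+\nu$. Using $\|A\|\le\|\Sigma_0\|+\|A-\Sigma_0\|$, we obtain

$$\mathbb E(\|\Sigma-\Sigma_0\|^t\mid\Delta,Y)^{1/t}\le C\Big(\|A-\Sigma_0\|+\sqrt{\frac{\|\Sigma_0\|\operatorname{tr}A}n}+\frac{\operatorname{tr}A}n+\|\Sigma_0\|\sqrt{\frac tn}\Big).\tag{6.8}$$

Taking $L_t$ norms completes the proof. $\square$

### 6.2. Proof of Theorem 4.2

**Part (a).** Here $T\asymp\tau\asymp\operatorname{tr}\Sigma_0\asymp q$. Theorem 4.1 and Lemma 6.1 give $\|\Sigma-\Sigma_0\|_{L_4}\le C\rho_n$ and $\|\hat S-\Sigma_0\|_{L_2}\le C\rho_n$.

By (6.4), the squared risk is at least $c\,\mathbb E(\|\hat S\|\operatorname{tr}\hat S)/n$. We have $\mathbb E\operatorname{tr}\hat S\ge\tau/2$ and $\|\operatorname{tr}\hat S\|_{L_2}\le C\tau$. If $r/n$ is below a sufficiently small constant, then

$$\mathbb E(\|\hat S\|\operatorname{tr}\hat S)\ge\|\Sigma_0\|\tau/2-C\rho_n\tau\ge\|\Sigma_0\|\tau/4 .$$

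Otherwise, use $\operatorname{rank}S\le n$ to get $\mathbb E(\|\hat S\|\operatorname{tr}\hat S)\ge\mathbb E(\operatorname{tr}\hat S)^2/n\ge\tau^2/(4n)$. In both cases the risk is at least $c\rho_n$. The Paley–Zygmund inequality gives the probability bound.

**Part (b).** By part (a) and passage to subsequences, we may assume $q/n\to\infty$. Let $y_1,\dots,y_q$ be the columns of $Y$.

*Step 1: properties of the data.* Each of the following holds with probability tending to one.

- (E1) $\max_i\|y_i\|^2\le Cn$.
- (E2) $\sum_i|v^Ty_i|\ge cq$ for every unit vector $v$.
- (E3) For fixed $\gamma\in(0,1)$ and a suitable constant $a>0$, every $n\times n$ submatrix of $Y$ has fewer than $j=\lceil\gamma n\rceil$ singular values at most $a$.

To prove them, write $y_i=z_i+\sqrt{k_\sigma}g_i$, where the $g_i$ are i.i.d. $N_n(0,I)$ and independent of $(z_i)$. A union bound gives (E1), and the same bound for the $z_i$.

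Condition on such $(z_i)$. Each $|v^Ty_i|$ has mean at least $\sqrt{2k_\sigma/\pi}$. By symmetrization and contraction,

$$\mathbb E\sup_{\|v\|=1}\Big|\sum_i\big(|v^Ty_i|-\mathbb E|v^Ty_i|\big)\Big|\le4\Big(\sum_i\mathbb E\|y_i\|^2\Big)^{1/2}=o(q).\tag{6.9}$$

This proves (E2).

If (E3) fails, some submatrix has norm at most $a$ on a $j$-dimensional subspace. Multiply a basis matrix of this subspace by the inverse of its $j\times j$ submatrix of largest absolute determinant. The new basis contains an identity submatrix, and its entries are bounded by one by Cramer's rule. Hence $j$ of the $n$ selected columns each lie within $a\sqrt n$ of the span of the other $n-j$.

For a given choice of columns, condition on $(z_i)$ and on those other $n-j$ columns. The probability of this event is at most $\mathbb P(k_\sigma\chi_j^2\le a^2n)^j$, which is at most $e^{-j^2}$ for small $a$. There are at most $(2q)^n=e^{o(n^2)}$ choices, so (E3) follows.

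*Step 2: the largest scale.* By Lemma 6.3(a) with $u=n/24$, outside an event of probability $qe^{-n/24}$,

$$\delta_i\le C_1(1+qs_i/n)\quad\text{for all }i.\tag{6.10}$$

Together with (E1), this gives $\|\Delta\|\le Cq$. Differentiating the logarithm of $|S+\Delta|=|\Delta||Q||F|$ in $\delta_i$ shows that

$$h_i:=y_i^TF^{-1}y_i/\delta_i=s_i/(s_i+\delta_i).$$

Thus (6.10) implies $h_i\ge cn/q$ whenever $\delta_i\ge2C_1$.

*Step 3: the trace.* Suppose (6.10) holds and $\operatorname{tr}\Delta>Mnq$, where $M\ge1$. Put $\omega=\operatorname{tr}\Delta/q^2$. The constants below do not depend on $M$. By the Cauchy–Schwarz inequality, (E1) and (E2),

$$\operatorname{tr}F^{-1}\ge\sum_i\frac{\|F^{-1}y_i\|^2}{\delta_i}\ge\sum_i\frac{h_i^2\delta_i}{\|y_i\|^2}\ge cn\omega,\qquad
v^TFv\ge\frac{(\sum_i|v^Ty_i|)^2}{\operatorname{tr}\Delta}\ge\frac c\omega$$

for all unit $v$. Hence, for a fixed $\gamma>0$, at least $3\gamma n$ eigenvalues of $F^{-1}$ exceed $c\omega$.

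Orthogonal projections in $\mathbb R^n$ satisfy $\operatorname{tr}(PP')\ge\operatorname{rank}P+\operatorname{rank}P'-n$. So (E3) implies that the sum of $y_i^TF^{-1}y_i$ over any $n$ indices is at least $cn\omega$.

Let $J=\{i:\delta_i\le2k\}$ and $F_J=Q^{-1}+\sum_{i\in J}y_iy_i^T/\delta_i$. Extracting disjoint groups of $n$ indices from $J$, and using $Q^{-1}\succeq I$, we get

$$\operatorname{tr}(F^{-1}F_J)\ge c(n+\#J)\,\omega\ge cM(n+\#J)\,n/q .$$

Form $\Delta'$ by halving the coordinates outside $J$. This changes $F$ to $2F-F_J$. By concavity, $\log|2F-F_J|\le\log|2F|-\operatorname{tr}(F^{-1}F_J)/2$. Therefore, for a sufficiently large constant $M$,

$$\log\frac{L(\Delta')}{L(\Delta)}\ge-\frac{n\log2}2(n+\nu+\#J)+\frac{n+m}4\operatorname{tr}(F^{-1}F_J)\ge n(n+\#J).$$

For fixed $J$ the halving map is injective. It does not decrease prior measure, because $2\pi_i(2x)\le\pi_i(x)$. The set of $\Delta$ considered in this step thus has posterior mass at most

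$$\sum_Je^{-n(n+\#J)}=e^{-n^2}(1+e^{-n})^q\to0 .$$

Steps 2 and 3 and Lemma 6.1 give $\|A-\Sigma_0\|=O_{\mathbb P}(\rho_n)$ and $\operatorname{tr}A=O_{\mathbb P}(q)$. Now apply (6.8) with $t=1$. $\square$

### 6.3. Proof of Theorem 4.3

(a) Let $\pi(x)\propto x^{a-1}e^{-b_0x}$, and let $g$ be the conditional density of $\delta_1$. The identity $\int(xg)'=0$ gives

$$\frac m2+a=\mathbb E\Big(b_0\delta_1+\frac{n+m}2\frac{\delta_1}{s_1+\delta_1}\,\Big|\,\Delta_{-1},Y\Big)\le\Big(b_0+\frac{n+m}{2s_1}\Big)\mathbb E(\delta_1\mid\Delta_{-1},Y).$$

Since $s_1\ge1/(S^{-1})_{11}\sim\chi^2_{n-q+1}$, it follows that $\mathbb E\delta_1\ge cq$. Hence $\mathbb E\Sigma_{11}=(n+\mathbb E\delta_1)/(n+\nu-2)\ge1+cq/n$ for large $n$.

(b) Here $\rho_n\sqrt{q/n}\asymp q^{3/2}/n$, and Theorem 4.1 gives the upper bound.

For the lower bound, write $F=I+K_1+K_2$, where $K_1=\sum_{i\le q/4}y_iy_i^T/\delta_i$ and $K_2$ has rank one. As in (6.9), with probability tending to one, $\sum_{i\le q/4}|v^Ty_i|\ge q/8$ for all unit $v$. On this event, $\operatorname{tr}\Delta\le q^2/128$ implies $K_1\succeq2I$.

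For such $\Delta$, double the first $q/4$ coordinates to obtain $\Delta'$ and $F'$. Then $F\succeq F'$, and $v^TFv\ge\frac32v^TF'v$ on the kernel of $K_2$. The minimax principle gives $|F|\ge(3/2)^{n-1}|F'|$. So for large $n$,

$$L(\Delta')/L(\Delta)\ge2^{-nq/8}(3/2)^{(n-1)(n+m)/2}\ge e^{nq/10}.$$

A log-normal density satisfies $\pi(2x)\ge c(1+x)^{-C}\pi(x)$. Changing variables therefore gives

$$\Pi(\operatorname{tr}\Delta\le q^2/128\mid Y)\le e^{Cq\log q-nq/10}\to0 .$$

Also $\|\hat S\|\ge q/2$ with probability tending to one. By (6.4), the squared risk is at least $cq^3/n^2$. $\square$

### 6.4. Proof of Theorem 4.4

Replace $Y$ by $Y\Sigma_0^{-1/2}$ and transform $B_0$ and $\Psi$ accordingly. We may then assume $\Sigma_0=I$. Lemmas 6.1 and 6.2 with $t=q$ show that, with probability tending to one,

$$\|\hat S-I\|\le C\sqrt{q/n},\qquad\|\Sigma-A\|\le C\sqrt{q/n}\,\|A\|.$$

Given $(\Sigma,Y)$, we have $\Delta\sim W(m+\nu^*,\Phi)$ with $\Phi=(\Sigma^{-1}+\Psi^{-1})^{-1}\preceq\Sigma$. A $1/4$-net and the chi-squared tail bound give $\|\Delta\|\le C(m+\nu^*)\|\Sigma\|$ with probability tending to one. On the intersection of these events,

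$$\|\Delta\|\le C\sqrt{nq}\,\|A\|\le C\sqrt{q/n}\,(n+\|\Delta\|).$$

Since $q=o(n)$, this forces $\|\Delta\|\le C\sqrt{nq}$. The result follows from (3.1). $\square$

### 6.5. The marginal likelihood of $\nu$

Suppose Assumption 4 holds. We work on the event $\|\hat S-\Sigma_0\|\le C\sqrt{q/n}$, whose probability tends to one by Lemma 6.1. Put $D=c_\nu\Delta/m$ and $\tilde\nu=\min(\nu,n)$.

Given $\nu$, apply Lemma 6.3(a) to $c_\nu\delta_i$, with $c_\nu k$ in place of $k$ and $u=q$. Since $c_\nu\le m$, there is a constant $K_0$ such that

$$\Pi(\|D\|>K_0\mid\nu,Y)\le qe^{-q}\quad\text{for every }\nu.\tag{6.11}$$

Also $(n+\nu-2)(A-\hat S)=m(D-\hat S)+(q+1)\hat S$. So $\|A\|\le C$ when $\|D\|\le K_0$. By (6.3) with $t=q$, with probability tending to one,

$$\|\Sigma-\Sigma_0\|\le C\sqrt{q/n}+C(\tilde\nu/n)\|D-\hat S\|,\qquad\|D-\hat S\|\le C.\tag{6.12}$$

Integrating out $\Sigma$ shows that the likelihood of $(\nu,D)$ is proportional to

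$$\ell(\nu,D)=w(\nu)e^{-V_m(D)/2},\qquad w(\nu)=e^{\zeta(m)-\zeta(m+n)},$$

where

$$\zeta(x)=\frac{qx}2\log\frac x{2e}-\sum_{j=0}^{q-1}\log\Gamma\Big(\frac{x-j}2\Big),$$

$$V_m(D)=(n+m)\log\Big|\frac{n\hat S+mD}{n+m}\Big|-n\log|\hat S|-m\log|D|.$$

**Lemma 6.4.** *We have $w\le1$ and $V_m\ge0$, and the following hold for large $n$.*

*(a) For $\nu'\le\nu$ and $m'=\nu'+q-1$,*

$$\frac{q^2}8\log\frac{m(m'+n)}{m'(m+n)}\le\log\frac{w(\nu)}{w(\nu')}\le2q^2\log\min\Big(\frac\nu{\nu'},1+\frac n{\nu'}\Big).$$

*(b) For fixed $\nu_0>0$, $\ w(\nu_0)\ge\exp\{-Cq^2\log(en/q)\}$.*

*(c) If $\|D\|\le K_0$ and $0\le m'\le\min(m,2n)$, then*
$$V_m-V_{m'}\ge c\{\min(m,2n)-m'\}\|D-\hat S\|_F^2.$$

*(d) If $I\preceq D\preceq2I$, then $V_m\le Cm\|D-\hat S\|_F^2$.*

*Proof.* The digamma function satisfies $\log z-1/z\le\psi(z)\le\log z$ and $\psi'(z)\ge1/z$. We have $\zeta'(x)=\frac12\sum_j\{\log(x/2)-\psi((x-j)/2)\}$. With $y=x-q+1$, it follows that

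$$0\le\zeta'(x)\le\frac q2\log\Big(1+\frac qy\Big)+\frac qy\le\frac{2q^2}y,\qquad-\zeta''(x)\ge\frac{q(q-1)}{4x^2}\ge\frac{q^2}{8x^2}.$$

Now integrate, using $\log w(\nu)=-\int_m^{m+n}\zeta'$ and $(\log w)'(\nu)=-\int_m^{m+n}\zeta''$. This gives $w\le1$, (a) and (b).

Let $\mu_j$ be the eigenvalues of $\hat S^{-1/2}D\hat S^{-1/2}$. Then $V_0=0$ and

$$\frac{\partial V_x}{\partial x}=\sum_j(z_j-1-\log z_j)\ge0,\qquad z_j=1+\frac{n(\mu_j-1)}{n+x\mu_j}.$$

Each $z_j$ lies between $1$ and $\mu_j$. Under the hypothesis of (c), each summand is at least $c(\mu_j-1)^2$ for $x\le2n$. Under that of (d), it is at most $C(\mu_j-1)^2$ for all $x$. Finally, $\sum_j(\mu_j-1)^2\asymp\|D-\hat S\|_F^2$. $\square$

The next lemma supplies both lower bounds.

**Lemma 6.5.** *Let $q\to\infty$, and let $x\le n$ satisfy $x/q\to\infty$. Put $\theta=\frac12\min(1,q/\sqrt x)$ and suppose $\theta x/\sqrt n\to\infty$. Suppose also that the event*

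$$\mathcal G=\{x\le\nu<2x,\ \ I\preceq D\preceq(1+x^{-1/2})I\}$$

*has prior probability at least $e^{-Cq^2}$. Take $X=0$ and Gaussian errors with $\Sigma_0=I+\theta(e_1e_2^T+e_2e_1^T)$. Then $\mathbb P(\|\Sigma-\Sigma_0\|>c\theta x/n)\to1$.*

*Proof.* On $\mathcal G$,

$$\|D-\hat S\|_F^2\le C(q/x+\theta^2+q^2/n)\le Cq^2/x.$$

By Lemma 6.4, $w$ is increasing and the prior integral of $\ell$ is at least $w(x)e^{-Cq^2}$. For fixed $a\in(0,1)$ and large $n$, part (a) of that lemma gives

$$\Pi(\nu\le ax\mid Y)\le e^{Cq^2}w(ax)/w(x)\le e^{Cq^2}(6a)^{q^2/8}.$$

This tends to zero if $a$ is small enough.

Because $\Delta$ is diagonal, $A_{12}=n\hat S_{12}/(n+\nu-2)$. Both $\hat S_{12}-\theta$ and $\Sigma_{12}-A_{12}$ are $O_{\mathbb P}(n^{-1/2})$, the latter by (6.6) and (6.11). Hence

$$\theta-\Sigma_{12}=\theta\,\frac{\nu-2}{n+\nu-2}+O_{\mathbb P}(n^{-1/2}).$$

When $\nu>ax$, the first term is at least $a\theta x/(4n)$, which dominates the second. $\square$

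### 6.6. Proof of Theorem 5.1

**Sufficiency.** Put $x=\sqrt{nq}$. By (6.11) and (6.12), it suffices to show that $\Pi(\nu>x,\|D\|\le K_0\mid Y)\to0$.

Suppose first that $\pi$ is regular. Iterating (5.1) gives $\pi(y)\ge e^{-Cy}$ for $y\ge1$. Fix a compact interval $[\nu_0,\nu_1]\subset(0,\infty)$ of positive $H$-measure. The event $\{\nu_0\le\nu\le\nu_1,\ I\preceq D\preceq2I\}$ then has prior probability at least $e^{-Cq^2}$. By Lemma 6.4(b) and (d), the prior integral of $\ell$ is at least

$$\exp\{-Cq^2\log(en/q)\}=e^{-o(xq)}.$$

It remains to bound the integral of $\ell$ over $\{\nu>x,\|D\|\le K_0\}$ by $e^{-cxq}$. Under statement 3, this integral is at most $\bar H(x)\le Ce^{-ax^2}$, which suffices.

For a regular prior of Type II, split the domain in two.

- Where $\operatorname{tr}D\le qk_\sigma/4$, we have $\|D-\hat S\|_F^2\ge cq$. Lemma 6.4(c) with $m'=0$ gives $\ell\le e^{-cxq}$.
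- Elsewhere, $\operatorname{tr}\Delta\ge xqk_\sigma/4$. Assumption 2 gives $\int e^{by/2}\pi(y)\,dy<\infty$, so this part has prior probability at most $C^qe^{-cxq}$.

Now let $c_\nu=1$ and let $\pi$ have bounded support. We may assume that $H$ has unbounded support. For fixed $\Delta$, the derivative in $\nu$ of the log marginal likelihood is

$$\frac12\sum_{j=0}^{q-1}\Big\{\psi\Big(\frac{n+m-j}2\Big)-\psi\Big(\frac{m-j}2\Big)\Big\}+\frac12\log\frac{|\Delta|}{|S+\Delta|}\le\frac q2\Big\{\log\Big(\frac Cn+\frac C\nu\Big)+\frac2\nu\Big\}.$$

For large $n$, this is at most $-q$ for all $\nu$ beyond a fixed $\nu_0$. Choose $\nu_1$ with $H([\nu_0,\nu_1])>0$. Then $\Pi(\nu>\nu_1+1\mid Y)\le e^{-q}/H([\nu_0,\nu_1])\to0$.

**Necessity.** Statement 1 clearly implies statement 2. Suppose the prior is of Type I and statement 3 fails. Then $-\log H([n,2n))=o(n^2)$ along a subsequence of the powers of two, since otherwise summing over dyadic intervals would give statement 3.

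Along this subsequence choose $q=o(n)$ with

$$q^2\ge\max\{n,-\log H([n,2n))\}.$$

If $c_\nu=1$, require also that $q\ge\sup_{n\le y\le6n}|\log\pi(y)|$. This is possible because $\log\pi(y)=o(y)$.

Apply Lemma 6.5 with $x=n$, so that $\theta=1/2$. Given $\nu\in[n,2n)$, the event $\mathcal G$ confines each $\delta_i$ to an interval. If $c_\nu=\nu$, this interval lies in $[1,4]$ and has length at least $n^{-1/2}$. If $c_\nu=1$, it lies in $[n,6n]$ and has length at least one. In both cases its prior probability is at least $e^{-Cq}$. Thus $\mathcal G$ has prior probability at least $e^{-Cq^2}$, and the posterior is inconsistent. $\square$

### 6.7. Proof of Theorem 5.2

(a) Let $x_j=2^{-j}n$, $\mathcal I_0=[n,\infty)$, and $\mathcal I_j=[x_j,2x_j)$ for $j\ge1$. We consider only those $j$ with $x_j\ge4q$. The corresponding intervals cover $[8q,\infty)$.

Take $\nu\in\mathcal I_j$, $\nu'\in\mathcal I_{j+2}$ and $\|D\|\le K_0$. Given $\nu$, the prior density of $D$ is

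$$g_\nu(D)=\prod_i\frac m\nu\,\pi\Big(\frac m\nu D_{ii}\Big).$$

Since $1\le m/\nu\le m'/\nu'\le2$, regularity gives $g_\nu(D)\le C^qg_{\nu'}(D)$. Lemma 6.4(a) gives $w(\nu)\le e^{Cq^2}w(\nu')$. Also $\min(m,2n)-m'\ge x_j/2$. Hence Lemma 6.4(c) yields

$$\ell(\nu,D)\,g_\nu(D)\,e^{cx_j\|D-\hat S\|_F^2}\le e^{Cq^2}\ell(\nu',D)\,g_{\nu'}(D).\tag{6.13}$$

By (5.2),

$$H(\mathcal I_j)\le e^{-cx_j^\alpha}\bar H(x_j/4)\le Ce^{-cx_j^\alpha}H(\mathcal I_{j+2}).$$

Integrate (6.13) over $D$, and over $\nu$ and $\nu'$ with respect to $H$. With $W=\tilde\nu^\alpha+\tilde\nu\|D-\hat S\|_F^2$, this gives

$$\mathbb E\big(e^{cW}1_{\{\nu\in\mathcal I_j,\,\|D\|\le K_0\}}\mid Y\big)\le e^{Cq^2}\,\Pi(\nu\in\mathcal I_{j+2}\mid Y).$$

Sum over $j$, and apply Markov's inequality and (6.11). With probability tending to one, either $\nu<8q$ or $W\le Cq^2$. In the latter case $\tilde\nu\le C\xi$ and

$$\tilde\nu\|D-\hat S\|\le C\min(\tilde\nu,q\sqrt{\tilde\nu})\le Cn\eta_n .$$

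In both cases (6.12) proves (a).

(b) Apply Lemma 6.5 with $x=\xi$, so that $\theta x/n=\eta_n/2$. We have $\xi/q\to\infty$ because $\alpha<2$, and $\sqrt n\,\eta_n\ge\sqrt q\to\infty$.

Iterating (5.2) bounds $-\log H([\xi,2\xi))$ by $C\xi^\alpha$ if $\alpha>0$, and by $C\log n$ if $\alpha=0$. Both bounds are $O(q^2)$. Given $\nu$, the condition on $D$ in $\mathcal G$ has prior probability at least $(c\xi^{-1/2})^q$. This is at least $e^{-Cq^2}$ because $\log\xi=O(q)$. This proves (b).

Finally,

$$\eta_n=\min\{1,\ q/\sqrt n,\ q^{2/\alpha}/n,\ q^{1+1/\alpha}/n\}.$$

This tends to zero exactly when $q=o(n^{\max(1,\alpha)/2})$. Otherwise, apply (b) along a subsequence on which $\eta_n$ is bounded below. $\square$

## 7. Discussion

With fixed degrees of freedom and comparable variances, the accuracy of the standard DSIW posteriors is governed by the effective rank of $\Sigma_0$, under the conditions of Theorem 4.2. They can therefore be accurate in relative spectral error with far more responses than observations. Learning $\nu$ from the data carries a cost. For the Huang–Wand prior, even an exponential prior on $\nu$ reduces the range of consistency from $q=o(n)$ to $q=o(\sqrt n)$.

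Some questions remain. Theorem 4.2(b) is proved only for Gaussian errors and $\log q=o(n)$. The results for the matrix-$F$ prior and for random $\nu$ assume $q=o(n)$. We have not identified the leading constants in any of the rates.
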